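\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}

\title{A Sharp Form of Smale's Mean Value Inequality,\\ and the Constant One in Degrees Five and Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smale's mean value conjecture is now known to fail in large degree. We show that its constant $\frac{d-1}{d}$ and its extremal polynomial $z^d-z$ are nevertheless correct in every degree $d$, once the distance to a critical point is replaced by a normalized Chebotarev radius of the critical set. This radius lies between one and four times the distance to the nearest critical point, so the sharp inequality contains Smale's theorem. The proof uses the plurisubharmonicity of extremal length to move every critical point onto the boundary of the maximal univalent lemniscate, followed by a dissymmetrization. By a separate, elementary argument we prove the original conjecture with constant $1$ in degrees five and six. Finally, we answer a question of Jatar and Ng by showing that Smale's quotient is at least $\frac{3}{2d^2+1}$ at every critical point on the boundary of the maximal univalent lemniscate.
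\end{abstract}

\section{Introduction and statement of results}

\subsection{The mean value conjecture and its dual}

Throughout, $P$ is a complex polynomial with $P(0)=0$ and $P'(0)\ne0$, and $B(P)$ is the set of its critical points. When $\deg P\ge 2$ we put
$$S(P,b):=\Bigl|\frac{P(b)}{bP'(0)}\Bigr|,\qquad S(P):=\min_{b\in B(P)}S(P,b),\qquad M_d:=\sup_{\deg P=d}S(P).$$
In his study of Newton's method, Smale \cite{Smale} proved that $M_d\le4$ and proposed the following.

\begin{conjecture}\label{conj:1}
For every $d\ge2$ one has $M_d\le1$. More precisely, $M_d=\frac{d-1}{d}$, which is the value of $S(z^d-z)$.
\end{conjecture}

The corresponding lower bound was proposed by Dubinin and Sugawa \cite{DS}, and independently by Ng.

\begin{conjecture}\label{conj:2}
If $\deg P=d\ge2$, then $S(P,b)\ge\frac1d$ for some $b\in B(P)$.
\end{conjecture}

Conjecture \ref{conj:1} was disproved in 2026. Adamczewski and Colbrook \cite{AC} explain the counterexample and give an explicit one of degree $29\,984$. Building on a reduction of Jatar and Ng \cite{JN2}, Goel \cite{Goel} then showed that $M_d\to4$. Two questions arise. Is there a form of Smale's theorem, valid for all polynomials, in which $z^d-z$ really is extremal? And up to which degree does the constant $1$ remain valid?

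The closest earlier answer to the first question is a theorem of Dubinin (Result \ref{res:Dub} below), in which $|b|$ is replaced by the geometric mean of the moduli of all the critical points. One distant critical point makes this mean arbitrarily large, so that theorem does not bound $S(P)$. The bound $M_d\le4^{\frac{d-2}{d-1}}$ of Beardon, Minda and Ng \cite{BMN} and its refinements \cite{Crane,FS} do bound $S(P)$, but for $d\ge5$ they are far from being attained by $z^d-z$.

As to the second question, the sharp form of Conjecture \ref{conj:1} holds for $d\le4$ \cite{Smale,Tischler}. Beyond this we know of an unpublished computer-assisted treatment of $d=5$ by Crane, and of numerical evidence for $d\le10$ \cite{MS}. Schmeisser's estimate $M_d\le\frac{2^d-d-1}{d(d-1)}$ \cite{Sch} gives $M_5\le1.3$ and $M_6\le1.9$.

In connection with Conjecture \ref{conj:2}, Jatar and Ng \cite{JN} studied the critical points on the boundary of the maximal univalent lemniscate. They improved Dubinin's lower bound $d^{-2}$ \cite{Dub10} for $S(P,b)$ at these points to $(d-\frac12)^{1/d}d^{-2}$. In Section 4.2 of \cite{JN} they raise the question whether a bound $c_0d^{-2}$ holds for large $d$ with an absolute constant $c_0>1$.

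\subsection{Statement of results and preliminary constructions}

Let $\deg P=d\ge2$, and let $f$ be the branch of $P^{-1}$ with $f(0)=0$. Following \cite{JN}, we write $t(P)$ for the radius of the largest disc centred at $0$ in which $f$ is holomorphic. The image $D(P)$ of this disc under $f$ is the \textbf{maximal univalent lemniscate}. Its boundary contains at least one critical point $b$, and $|P(b)|=t(P)$ at every such point.

For a finite set $B\subset\C\setminus\{0\}$, define the \textbf{Chebotarev radius}
$$R(B):=\sup\{r(\Omega):\ \Omega\text{ is a simply connected domain},\ 0\in\Omega\subset\C\setminus B\},$$
where $r(\Omega)$ is the conformal radius of $\Omega$ at $0$, and $R(\emptyset)=\infty$. Equivalently, $1/R(B)$ is the least logarithmic capacity of a continuum containing $0$ and the points $1/b$, $b\in B$. We normalize it by setting
$$\rho(P):=4^{-\frac1{d-1}}R(B(P)).$$
Then
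\begin{equation}\label{eq:compare}
\min_{b\in B(P)}|b|\ \le\ \rho(P)\ \le\ 4^{\frac{d-2}{d-1}}\min_{b\in B(P)}|b|.
\end{equation}
The upper bound is Koebe's $\frac14$-theorem. The lower bound, which we shall not need, follows by applying Dubinin's dissymmetrization \cite{Dub84} to the plane with $d-1$ radial slits.

Our main result answers the first question.

\begin{theorem}\label{thm:1}
Let $P$ have degree $d\ge2$. Then every critical point $b\in\partial D(P)$ satisfies
\begin{equation}\label{eq:main}
|P(b)|=t(P)\ \le\ \frac{d-1}{d}\,|P'(0)|\,\rho(P).
\end{equation}
Equality holds if and only if $P(z)=a_1z+a_dz^d$.
\end{theorem}

Thus Conjecture \ref{conj:1} becomes true, with its predicted constant and extremal polynomials, when $|b|$ is replaced by $\rho(P)$. By Goel's theorem, $\rho(P)$ cannot be replaced for all $d$ by $C\min|b|$ with a constant $C<4$. Combining \eqref{eq:main} with \eqref{eq:compare}, we recover the theorems of Smale and of Beardon, Minda and Ng with an extra factor.

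\begin{corollary}\label{cor:1}
If $\deg P=d\ge2$, then $S(P,b)\le\frac{d-1}{d}\,4^{\frac{d-2}{d-1}}$ for every critical point $b\in\partial D(P)$.
\end{corollary}

The next theorem concerns the second question.

\begin{theorem}\label{thm:2}
We have
$$M_5<0.85,\qquad M_6<0.972,\qquad M_7<1.13,\qquad M_8<1.33.$$
In particular, Smale's inequality holds with constant $1$ for all polynomials of degree at most six.
\end{theorem}

For the last result, let $L(d)$ be the infimum of $S(P,b)$ over all $P$ with $2\le\deg P\le d$ and all critical points $b\in\partial D(P)$.

\begin{theorem}\label{thm:3}
For every $d\ge2$ we have $L(d)\ge\dfrac{3}{2d^2+1}$.
\end{theorem}

This improves the bound in Corollary 2 of \cite{JN} in every degree, and it answers the question above with any $c_0<\frac32$.

\begin{remark}
We have not been able to prove that $M_5=\frac45$ or $M_6=\frac56$. Nor do we determine the least degree in which the constant $1$ fails. By Theorem \ref{thm:2} and \cite{AC}, it lies between $7$ and $29\,984$. Theorem \ref{thm:3} concerns a prescribed critical point and does not prove Conjecture \ref{conj:2}.
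\end{remark}

\subsection{Notation and background}

We write $\D$ for the open unit disc. Fix $d\ge2$. Let $\K_d$ be the set of polynomials $P(z)=z+a_2z^2+\dots+a_dz^d$ whose inverse branch $f$ is holomorphic in $\D$. We allow any of the coefficients $a_2,\dots,a_d$ to vanish. The polynomial
$$P_*(z):=z\Bigl(1-\frac1d\Bigl(\frac z{b_*}\Bigr)^{d-1}\Bigr),\qquad b_*:=\frac d{d-1},$$
has the critical points $\omega b_*$ and the critical values $\omega$, where $\omega^{d-1}=1$. Hence $P_*\in\K_d$ and $t(P_*)=1$. A \emph{rotation} of $P$ is a polynomial $e^{-i\alpha}P(e^{i\alpha}z)$ with $\alpha$ real. We set
$$\kappa_d:=4^{\frac1{d-1}}\,\frac d{d-1}.$$

We record three known results. The first is quoted only for comparison. For $d\ge3$, the geometric mean in it can be either smaller or larger than $\rho(P)$.

\begin{result}[Dubinin \cite{Dub06,Dub12}]\label{res:Dub}
If $b_1,\dots,b_{d-1}$ are the critical points of $P$, repeated according to multiplicity, then
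$t(P)\le\frac{d-1}d|P'(0)|\,|b_1\cdots b_{d-1}|^{\frac1{d-1}}$.
\end{result}

\begin{result}[Lavrent'ev; see \cite{Gol}, Chapter IV]\label{res:Lav}
For a finite non-empty set $B\subset\C\setminus\{0\}$, the supremum defining $R(B)$ is attained by exactly one domain.
\end{result}

Recall that the extremal length of an essential simple closed curve on a Riemann surface is the reciprocal of the largest modulus of an embedded annulus whose core is homotopic to the curve.

\begin{result}[Miyachi \cite{Miy}; see also Liu and Su \cite{LS}]\label{res:Miy}
On the Teichm\"uller space of a surface of finite type, the extremal length of a fixed essential, non-peripheral simple closed curve is a continuous plurisubharmonic function.
\end{result}

In Section \ref{sec:2} we prove Theorem \ref{thm:1} when all the critical points lie on $\partial D(P)$. The idea of dissymmetrizing a function on the Riemann surface of $P_*^{-1}$ is due to Dubinin \cite{Dub06}; we apply it to the Green function of a slit plane. In Section \ref{sec:3} we reduce the general case to this one. The reduction localizes the quasiconformal deformation of Eremenko and Hayman \cite{EH}. That deformation was used in \cite{JN} to put the non-zero critical values of an extremal polynomial on a circle. Performed near a single critical point, it puts the critical points themselves on $\partial D(P)$. Sections \ref{sec:4} and \ref{sec:5} contain the proofs of Theorems \ref{thm:2} and \ref{thm:3}, and are independent of the rest.

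\section{An extremal problem for the conformal radius}\label{sec:2}

In this section $n=d-1$. We prove the following.

\begin{proposition}\label{prop:boundary}
Let $P\in\K_d$ be non-linear, and suppose that $B(P)\subset\partial f(\D)$. Then $R(B(P))\ge\kappa_d$, with equality if and only if $P$ is a rotation of $P_*$.
\end{proposition}

\subsection{A domain free of critical points}

Let $v_1,\dots,v_k$ be distinct points of the unit circle. Put
$$L_j:=\{sv_j:s\ge1\},\qquad U:=\C\setminus\bigcup_jL_j,\qquad H_j^\pm:=\{w:\pm\Imm(w/v_j)>0\}.$$
Each slit $L_j$ has two banks in $U$. Along the open ray $L_j\setminus\{v_j\}$, glue a copy of $H_j^+$ to the bank approached from $H_j^-$, and a copy of $H_j^-$ to the bank approached from $H_j^+$. The result is a simply connected Riemann surface $X=X(v_1,\dots,v_k)$, spread over the $w$-plane without branching. We write $r(X)$ for its conformal radius at $0\in U$ in the coordinate $w$. When the $v_j$ are the $n$-th roots of unity, we call the surface $X_*$.

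\begin{lemma}\label{lem:embed}
Let $P$ be as in Proposition \ref{prop:boundary}, with distinct critical points $b_1,\dots,b_k$. Then the values $v_j=P(b_j)$ are distinct and unimodular, and $f$ extends to a conformal embedding $F:X(v_1,\dots,v_k)\to\C\setminus B(P)$. In particular $R(B(P))\ge r(X)$.
\end{lemma}

\begin{proof}
The algebraic function $f$ is continuous on $\overline\D$. Hence $b_j=f(v_j)$ with $|v_j|=1$, and the $v_j$ are distinct.

Let $e=\deg P$, and let $m_j$ be the multiplicity of $b_j$ as a zero of $P'$. On the simply connected domain $U$ there are $e$ branches of $P^{-1}$, with disjoint images, and $f$ is one of them. Continuation across $L_j$ permutes them by a permutation $\sigma_j$. Since $b_j$ is the only critical point over $v_j$, this permutation is a single cycle of length $m_j+1$. The cycle contains $f$, because $f(v_j)=b_j$.

The $\sigma_j$ generate a transitive group, so each of the $e-1$ branches other than $f$ belongs to at least one of the cycles. As $\sum m_j=e-1$, each belongs to exactly one.

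Let $g_j^\pm$ be the branch obtained by continuing $f$ across $L_j$ into $H_j^\pm$. It differs from $f$ and is fixed by every $\sigma_i$ with $i\ne j$. It therefore extends holomorphically to $\C\setminus L_j$. Define $F=f$ on $U$ and $F=g_j^\pm$ on the attached copy of $H_j^\pm$. Then $F$ is holomorphic on $X$ and $P\circ F=w$. Differentiating, we see that $F$ omits $B(P)$.

Suppose that $F$ takes the same value at two points. Since $F$ is open, we may assume that both lie over the same point $w\in U$. They then belong to two different pieces of $X$ on which $F$ is given by the same branch. These pieces can only be $H_j^+$ and $H_j^-$ for a single $j$, and those have disjoint projections. So $F$ is injective. The last assertion follows from $f'(0)=1$.
\end{proof}

\begin{lemma}\label{lem:model}
We have $r(X_*)=R(B(P_*))=\kappa_d$.
\end{lemma}

\begin{proof}
For $P=P_*$ each $\sigma_j$ is a transposition, so $g_j^+=g_j^-=:g_j$. The polynomial $P_*$ decreases from $1$ to $-\infty$ on $[b_*,\infty)$. Thus $g_j$ maps the ray $(-\infty,1)v_j$ onto $(b_*,\infty)v_j$.

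The fibre of $P_*$ over $w\in U$ consists of $f(w)$ and the $n$ points $g_j(w)$. The fibre over $w\in L_j$ consists of the boundary values of $f$ at $w$ and the points $g_i(w)$ with $i\ne j$. It follows that
$$F(X_*)=\C\setminus\bigcup_j\,[b_*,\infty)v_j .$$
This domain is the image of $\D$ under $\kappa_d\,\zeta(1+\zeta^n)^{-2/n}$, so $r(X_*)=\kappa_d$.

By Result \ref{res:Lav}, the extremal domain for $B(P_*)$ is invariant under rotation by $2\pi/n$. Its Riemann map therefore satisfies $\psi(\zeta)^n=\varphi(\zeta^n)$, where $\varphi$ is univalent and omits $b_*^n$. Koebe's theorem gives $|\psi'(0)|^n\le4b_*^n$, that is, $R(B(P_*))\le\kappa_d$.
\end{proof}

\subsection{Dissymmetrization}

\begin{lemma}\label{lem:dis}
If $1\le k\le n$, then $r(X(v_1,\dots,v_k))\ge\kappa_d$. The inequality is strict unless $k=n$ and the $v_j$ are equally spaced.
\end{lemma}

\begin{proof}
Let $G$ be the Green function of $X_*$ with pole at $0$. By Lemma \ref{lem:model},
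$$G(w)=\log\frac{\kappa_d}{|w|}+O(|w|)\qquad(w\to0).$$
The function $G$ is invariant under the rotations and reflections of $X_*$. Let $\delta_*(\theta)\in[0,\pi/n]$ be the distance from $\theta$ to $\frac{2\pi}n\mathbb Z$. On the slit plane, banks included, we can then write
$$G(se^{i\theta})=\gamma(s,\delta_*(\theta)),$$
where $\gamma$ is continuous and $\gamma(1,0)=0$. On the attached half-planes $H_j^+$ and $H_j^-$ we have $G=\eta(w/v_j)$ and $G=\eta(\overline{w/v_j})$ respectively. Here $\eta$ is a single function on the upper half-plane, with $\eta(s)=\gamma(s,0)$ for $s>1$.

Now take arbitrary points $v_j=e^{i\theta_j}$, which divide the circle into arcs of lengths $\ell_1,\dots,\ell_k$. Let $\delta(\theta)$ be the distance on the circle from $\theta$ to $\{\theta_1,\dots,\theta_k\}$, and put
$$m(x):=|\{\theta:\delta(\theta)<x\}|=\sum_{i=1}^k\min(2x,\ell_i),\qquad \tau(\theta):=\frac{m(\delta(\theta))}{2n}.$$
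The function $\tau$ is continuous and piecewise linear, and $\tau(\theta_j)=0$. It satisfies $0<|\tau'|\le k/n\le1$ almost everywhere. Moreover $|\{\tau<y\}|=2ny$ for $0\le y\le\pi/n$, so $\tau$ and $\delta_*$ have the same distribution.

Define $u$ on $X$ by $u(se^{i\theta})=\gamma(s,\tau(\theta))$ on $U$, and by the formulas above in terms of $\eta$ on the half-planes. Since $\tau(\theta_j)=0$, these definitions agree along the banks. Thus $u$ is locally Lipschitz on $X\setminus\{0\}$ and tends to $0$ at the ideal boundary of $X$. Near $0$ we have $u=\log(\kappa_d/|w|)+O(|w|)$.

Let $X^\varepsilon$ be $X$ with the disc $\{|w|\le\varepsilon\}\subset U$ removed. On $U$ we have $|\nabla u|^2=(\partial_1\gamma)^2+\tau'^2s^{-2}(\partial_2\gamma)^2$. Since $\tau$ and $\delta_*$ have the same distribution,
\begin{equation}\label{eq:energy}
\int_{X^\varepsilon}|\nabla u|^2=\int_{X_*^\varepsilon}|\nabla G|^2-\Delta+o(1)=2\pi\log\frac{\kappa_d}\varepsilon-\Delta+o(1)
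\end{equation}
as $\varepsilon\to0$, where
$$\Delta:=\int_0^\infty\!\!\int_0^{2\pi}\bigl(1-\tau'(\theta)^2\bigr)\,\partial_2\gamma(s,\tau(\theta))^2\,d\theta\,\frac{ds}s\ \ge0 .$$

Let $\zeta:X\to\D$ be a conformal map with $\zeta(0)=0$, and put $g=-\log|\zeta|$. Integration along the radii of the $\zeta$-disc gives
$$\int_{X^\varepsilon}\nabla u\cdot\nabla g=2\pi\log\frac{\kappa_d}\varepsilon+o(1),\qquad
\int_{X^\varepsilon}|\nabla g|^2=2\pi\log\frac{r(X)}\varepsilon+o(1).$$
Together with \eqref{eq:energy}, this yields
$$0\le\lim_{\varepsilon\to0}\int_{X^\varepsilon}|\nabla(u-g)|^2=2\pi\log\frac{r(X)}{\kappa_d}-\Delta .$$
Hence $r(X)\ge\kappa_d$.

If $k<n$, or if the $\ell_i$ are not all equal, then $0<|\tau'|<1$ on some interval. The function $\partial_2\gamma$ is real-analytic on $(0,\infty)\times(0,\pi/n)$. It is not identically zero, because $\gamma(1,0)=0<\gamma(1,\pi/n)$. In this case, therefore, $\Delta>0$.
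\end{proof}

\subsection{Proof of Proposition \ref{prop:boundary}}

Lemmas \ref{lem:embed} and \ref{lem:dis} give $R(B(P))\ge r(X)\ge\kappa_d$. By Lemma \ref{lem:model}, equality holds for the rotations of $P_*$.

Conversely, suppose that equality holds. Then $k=n$, and after a rotation the $v_j$ are the $n$-th roots of unity. So $P$ has degree $d$, and the $\sigma_j$ are the transpositions $(f\ g_j)$, exactly as for $P_*$. Two polynomials with the same critical values and the same monodromy are equivalent coverings. Thus $P=P_*\circ A$ for an affine map $A$ which matches the distinguished branches. It follows that $A(0)=0$ and $A'(0)=1$, and so $P=P_*$. \qed

\section{Extremal polynomials for $R(B(P))$}\label{sec:3}

\subsection{Superharmonicity of the Chebotarev radius}

The logarithm of the capacity of a compact set is subharmonic under holomorphic motions, and this is what is used in \cite{JN}. However, $1/R(B)$ is an \emph{infimum} of capacities, and an infimum of subharmonic functions need not be subharmonic. This is where Result \ref{res:Miy} enters.

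\begin{lemma}\label{lem:super}
Let $b_1(\lambda),\dots,b_k(\lambda)$ be holomorphic in a disc, with values that are non-zero and pairwise distinct for each $\lambda$. Put $B_\lambda=\{b_1(\lambda),\dots,b_k(\lambda)\}$. Then $\log R(B_\lambda)$ is superharmonic.
\end{lemma}

\begin{proof}
Let $\lambda$ range over a closed subdisc $\Lambda$, and write $R=R(B_\lambda)$. By Koebe's theorem, $R$ is bounded away from $0$ and $\infty$ on $\Lambda$.

For small $\varepsilon>0$, consider the sphere punctured at $0$, $\varepsilon$, $\infty$ and the points of $B_\lambda$. This defines a holomorphic map from a neighbourhood of $\Lambda$ to Teichm\"uller space. Let $\mathfrak m_\varepsilon(\lambda)$ be the largest modulus of an annulus homotopic to a small circle enclosing $0$ and $\varepsilon$. We claim that
\begin{equation}\label{eq:mod}
2\pi\,\mathfrak m_\varepsilon(\lambda)=\log\frac{4R}{\varepsilon}+o(1)\qquad(\varepsilon\to0),
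\end{equation}
uniformly on $\Lambda$.

Let $\mu(x)/2\pi$ denote the modulus of the Gr\"otzsch ring $\D\setminus[0,x]$. The function $\mu$ is decreasing, and $\mu(x)=\log(4/x)+o(1)$ as $x\to0$; see \cite{Ahl}.

Given an annulus in our class, adjoin to it the bounded component of its complement. We obtain a simply connected domain $\Omega\subset\C\setminus B_\lambda$ containing $0$ and $\varepsilon$. Let $\psi:\D\to\Omega$ be conformal with $\psi(0)=0$, and let $\psi(\zeta)=\varepsilon$. By Gr\"otzsch's theorem, the annulus has modulus at most $\mu(|\zeta|)/2\pi$. By the growth theorem, $\varepsilon\le R|\zeta|/(1-|\zeta|)^2$, so that $|\zeta|\ge(1-o(1))\varepsilon/R$. This gives the upper bound in \eqref{eq:mod}.

For the lower bound, let $\Omega$ be the extremal domain for $B_\lambda$, and define $\psi$ and $\zeta$ as before. The growth theorem now gives $|\zeta|\le(1+o(1))\varepsilon/R$. The arc $\psi([0,\zeta])$ lies within $O(\varepsilon)$ of $0$, so the annulus $\Omega\setminus\psi([0,\zeta])$ belongs to our class. Its modulus is $\mu(|\zeta|)/2\pi$, and \eqref{eq:mod} follows.

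By Result \ref{res:Miy}, the function $1/\mathfrak m_\varepsilon$ is continuous and subharmonic. Hence $\mathfrak m_\varepsilon$ attains its minimum over $\Lambda$ on $\partial\Lambda$. By \eqref{eq:mod}, the function $\log R(B_\lambda)$ is continuous and has the same property.

Now apply this conclusion to the sets $e^{h(\lambda)}B_\lambda$, where $h$ is an arbitrary polynomial. Since $R(cB)=|c|R(B)$, the function $\log R(B_\lambda)+\Ree h(\lambda)$ attains its minimum over $\Lambda$ on $\partial\Lambda$. As $h$ and $\Lambda$ are arbitrary, $\log R(B_\lambda)$ is superharmonic.
\end{proof}

\subsection{Moving one critical point}

\begin{lemma}\label{lem:deform}
Let $P\in\K_d$ have a critical point $b\notin\overline{f(\D)}$. Then there is a non-constant holomorphic family $P_\lambda\in\K_d$, defined for $\lambda$ near $0$, such that $P_0=P$ and $\log R(B(P_\lambda))$ is superharmonic.
\end{lemma}

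\begin{proof}
Choose a closed disc about $b$ which misses $\overline{f(\D)}$ and the other critical points. Let $\chi$ be a smooth function supported in this disc and equal to $1$ near $b$. On the support of $\nabla\chi$ we have $P'\ne0$. For small $\lambda$, therefore, the map $P+\lambda\chi$ is quasiregular and has the same branch points as $P$, with the same multiplicities. Its Beltrami coefficient equals
$$\frac{\lambda\chi_{\bar z}}{P'+\lambda\chi_z}$$
on the support of $\nabla\chi$ and vanishes elsewhere, so it is holomorphic in $\lambda$.

By the Ahlfors--Bers theorem \cite{Ahl}, there are quasiconformal homeomorphisms $\phi_\lambda$ of $\C$ with this coefficient which depend holomorphically on $\lambda$. They are conformal on $f(\D)$. We may normalize them by $\phi_\lambda(0)=0$ and $\phi_\lambda'(0)=1$ without losing holomorphic dependence.

The map $P_\lambda:=(P+\lambda\chi)\circ\phi_\lambda^{-1}$ is a polynomial of the same degree as $P$. It has the inverse branch $\phi_\lambda\circ f$ on $\D$, so it belongs to $\K_d$. If $b_j$ are the distinct critical points of $P$ and $m_j$ are their multiplicities, then
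$$P_\lambda'(z)=\prod_j\Bigl(1-\frac z{\phi_\lambda(b_j)}\Bigr)^{m_j}.$$
Thus the family is holomorphic, and Lemma \ref{lem:super} applies to its critical sets. The family is not constant, because $P_\lambda$ has the critical value $P(b)+\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Inequality \eqref{eq:main} is invariant under the rescalings $P\mapsto\alpha P(\beta z)$. We may therefore assume that $P'(0)=t(P)=1$. Then $P\in\K_d$, and \eqref{eq:main} reads $R(B(P))\ge\kappa_d$.

The set $\K_d$ is compact. Indeed, Koebe's theorem gives $|P|\le1$ on $\{|z|<\frac14\}$, so the coefficients are bounded. The inverse branches form a normal family, so $\K_d$ is closed.

The function $P\mapsto R(B(P))$ is lower semicontinuous on $\K_d$. To see this, let $P_\nu\to P$, let $\psi:\D\to\C\setminus B(P)$ be univalent with $\psi(0)=0$, and let $0<s<1$. For large $\nu$, the derivative $P_\nu'$ has no zeros on the compact set $\psi(s\overline\D)$. Hence $R(B(P_\nu))\ge s|\psi'(0)|$.

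Consequently the minimizers of $R(B(P))$ in $\K_d$ form a non-empty compact set $\mathcal M$. None of them is linear, since $R(\emptyset)=\infty$.

Choose positive numbers $c_2,\dots,c_d$, and let $Q\in\mathcal M$ maximize
$$N(P):=\sum_{i=2}^dc_i|a_i|^2$$
over $\mathcal M$. Let $f$ be the inverse branch of $Q$, and suppose that $Q$ has a critical point outside $\overline{f(\D)}$. Take the family $Q_\lambda$ of Lemma \ref{lem:deform}. The superharmonic function $\log R(B(Q_\lambda))$ has a minimum at $\lambda=0$, so it is constant. Thus $Q_\lambda\in\mathcal M$ for all small $\lambda$. But the family is holomorphic and non-constant, so the mean of $N(Q_\lambda)$ over a small circle about $0$ exceeds $N(Q)$. This contradicts the choice of $Q$.

There are no critical points in $f(\D)$, so $B(Q)\subset\partial f(\D)$. Proposition \ref{prop:boundary} gives
$$\kappa_d\le R(B(Q))\le R(B(P_*))=\kappa_d .$$
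The minimum is therefore $\kappa_d$, which proves \eqref{eq:main}.

By the same proposition, $Q$ is a rotation of $P_*$, whatever the weights $c_i$. So $N(P)\le N(P_*)$ for every $P\in\mathcal M$ and every choice of weights. For $2\le i\le d-1$, the number $N(P_*)$ does not depend on $c_i$. Letting $c_i\to\infty$, we find that $a_i=0$ on $\mathcal M$. Hence equality in \eqref{eq:main} forces $P(z)=a_1z+a_dz^d$. Conversely, every such polynomial is a rescaling of $P_*$, for which equality holds by Lemma \ref{lem:model}. \qed

\section{The mean value conjecture in low degrees}\label{sec:4}

We estimate the usual integral for $S(P,b)$ along the segment $[0,b]$, as in \cite{Sch}. Instead of taking the nearest critical point, we find a suitable one by averaging over all of them with the weights $|b|^{-2}$.

In this section $n=d-2\ge2$. For real $x\ne0$, put
\begin{equation}\label{eq:G}
G_n(x):=\int_0^1(1-s)\,|1-sx|^n\,ds=\frac{|1-x|^{n+2}-1+(n+2)x}{(n+1)(n+2)x^2}.
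\end{equation}
The second equality is Taylor's formula for the function $s\mapsto|1-sx|^{n+2}$.

\begin{proposition}\label{prop:low}
Let $x>1$ and $y=\dfrac{n+x}{nx+1}$. Then $M_d\le\max\{G_n(-y),\,G_n(x)\}$.
\end{proposition}

\begin{proof}
Let $b_1,\dots,b_{n+1}$ be the critical points of $P$, repeated according to multiplicity, and put $\beta_j=1/b_j$. Since $P'(z)=P'(0)\prod_k(1-\beta_kz)$, we have
$$\frac{P(b_j)}{b_jP'(0)}=\int_0^1(1-s)\prod_{k\ne j}\Bigl(1-s\frac{\beta_k}{\beta_j}\Bigr)\,ds .$$
Define
$$p_j:=\frac1n\sum_{k\ne j}\Ree\frac{\beta_k}{\beta_j},\qquad q_j:=\frac1n\sum_{k\ne j}\Bigl|\frac{\beta_k}{\beta_j}\Bigr|^2 .$$
Then $p_j^2\le q_j$ by the Cauchy--Schwarz inequality. Applying the arithmetic--geometric mean inequality to the numbers $|1-s\beta_k/\beta_j|^2$, we obtain
\begin{equation}\label{eq:amgm}
S(P,b_j)\le\int_0^1(1-s)\,(1-2sp_j+s^2q_j)^{n/2}\,ds .
\end{equation}

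Let $Y=\sum_j|\beta_j|^2$. Then
$$\sum_j|\beta_j|^2q_j=Y,\qquad \sum_j|\beta_j|^2p_j=\frac1n\Bigl(\Bigl|\sum_j\beta_j\Bigr|^2-Y\Bigr)\ge-\frac Yn .$$
We have $0<y<1<x$, and the definition of $y$ says that $1+\frac{x-y}n=xy$. Hence
$$\sum_j|\beta_j|^2\bigl(q_j-(x-y)p_j-xy\bigr)\le0 .$$
There is therefore an index $j$ with
$$p_j^2\le q_j\le(x-y)p_j+xy .$$

The outer inequality reads $(p_j+y)(p_j-x)\le0$. So $p_j=-\theta y+(1-\theta)x$ for some $\theta\in[0,1]$. The upper bound for $q_j$ then becomes $q_j\le\theta y^2+(1-\theta)x^2$. It follows that
$$1-2sp_j+s^2q_j\le\theta(1+sy)^2+(1-\theta)(1-sx)^2 .$$
Since $n\ge2$, the function $\xi\mapsto\xi^{n/2}$ is increasing and convex on $[0,\infty)$. Now \eqref{eq:amgm} gives
$$S(P,b_j)\le\theta\,G_n(-y)+(1-\theta)\,G_n(x).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Apply Proposition \ref{prop:low} with the following parameters. The entries in the last two columns are rational numbers given by \eqref{eq:G}.
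$$
\begin{array}{c|c|c|c|c|c}
d&n&x&y&G_n(-y)&G_n(x)\\ \hline
5&3&4&7/13&0.8495\ldots&0.8187\ldots\\
6&4&11/3&23/47&0.9713\ldots&0.9436\ldots\\
7&5&17/5&7/15&1.1296\ldots&0.9916\ldots\\
8&6&13/4&37/82&1.3211\ldots&1.1527\ldots
\end{array}
$$
This proves the four bounds. The degrees $d\le4$ are covered by \cite{Smale,Tischler}.
\end{proof}

\section{An improved lower bound for $L(d)$}\label{sec:5}

The approach suggested in \cite{JN} is to prove a Markov inequality for polynomials that are nearly monotone. We avoid this by the classical device of circular projection, applied to the zeros of $P'$. What is then needed is a Markov inequality in terms of total variation.

\begin{lemma}\label{lem:markov}
If $p$ is a polynomial of degree at most $d$, where $d\ge2$, then
$$|p'(0)|\le\frac{2d^2+1}3\int_0^1|p'(x)|\,dx .$$
\end{lemma}

\begin{proof}
We interpolate at the Chebyshev points $x_j=\sin^2\frac{j\pi}{2d}$, $0\le j\le d$. With $x=\sin^2\frac\theta2$, these are the zeros of the polynomial $\omega(x)=\sin\theta\,\sin d\theta$. One has $\omega'(x_j)=2d(-1)^j$ for $0<j<d$, and $\omega'(x_j)=4d(-1)^j$ for $j=0$ and $j=d$. Differentiating Lagrange's formula at $0$ gives
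$$p'(0)=\sum_{j=1}^d(-1)^{j-1}w_j\bigl(p(x_j)-p(0)\bigr),$$
where $w_j=2/x_j$ for $j<d$, and $w_d=1$. Summation by parts turns this into
\begin{equation}\label{eq:abel}
p'(0)=\sum_{i=1}^d(-1)^{i-1}s_i\bigl(p(x_i)-p(x_{i-1})\bigr),\qquad s_i:=\sum_{j=i}^d(-1)^{j-i}w_j .
\end{equation}

The $w_j$ decrease, so $0\le s_i\le w_i$. Since $\sin\frac\pi d\ge\frac2d$, it follows that $s_i\le w_2\le d^2/2$ for $i\ge2$.

The coefficient of $p(0)$ in \eqref{eq:abel} is $-s_1$. By Lagrange's formula, it is also the derivative at $0$ of $\prod_{j\ge1}(1-x/x_j)$. Therefore
$$s_1=\sum_{j=1}^d\csc^2\frac{j\pi}{2d}=\frac{2d^2+1}3 .$$
Thus $0\le s_i\le\frac{2d^2+1}3$ for all $i$, and the lemma follows from \eqref{eq:abel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $2\le\deg P\le d$, and let $b\in\partial D(P)$ be a critical point. After rescaling, we may assume that $P'(0)=1$ and $|b|=1$. The arc $\Gamma=f([0,P(b)])$ joins $0$ to $b$, and $P$ maps it one-to-one onto a segment. Hence
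$$S(P,b)=|P(b)|=\int_\Gamma|P'(z)|\,|dz| .$$

Let $b_j$ run over the critical points, with multiplicity, and let $p$ be a primitive of $\prod_j(1-x/|b_j|)$. Then $\deg p\le d$ and $p'(0)=1$. The triangle inequality gives $|P'(z)|\ge|p'(|z|)|$ for all $z$. Along $\Gamma$, the modulus $|z|$ takes every value in $[0,1]$, and $|dz|\ge\bigl|d|z|\bigr|$. By Lemma \ref{lem:markov},
$$S(P,b)\ge\int_0^1|p'(x)|\,dx\ge\frac3{2d^2+1}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} T. Adamczewski and M. J. Colbrook, From boundary geometry to counterexamples in Smale's mean value problem, arXiv:2610.36158 (2026).

\bibitem{Ahl} L. V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math. Soc., Providence, 2006.

\bibitem{BMN} A. F. Beardon, D. Minda and T. W. Ng, Smale's mean value conjecture and the hyperbolic metric, Math. Ann. 322 (2002), 623--632.

\bibitem{Crane} E. Crane, A bound for Smale's mean value conjecture for complex polynomials, Bull. London Math. Soc. 39 (2007), 781--791.

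\bibitem{Dub84} V. N. Dubinin, On the change in harmonic measure under symmetrization, Mat. Sb. 124(166) (1984), 272--279.

\bibitem{Dub06} V. N. Dubinin, Inequalities for critical values of polynomials, Sb. Math. 197 (2006), 1167--1176.

\bibitem{Dub10} V. N. Dubinin, On the finite-increment theorem for complex polynomials, Math. Notes 88 (2010), 647--654.

\bibitem{Dub12} V. N. Dubinin, Some inequalities for polynomials and rational functions associated with a lemniscate, Zap. Nauchn. Sem. POMI 404 (2012).

\bibitem{DS} V. N. Dubinin and T. Sugawa, Dual mean value problem for complex polynomials, Proc. Japan Acad. Ser. A 85 (2009), 135--137.

\bibitem{EH} A. Eremenko and W. Hayman, On the length of lemniscates, Michigan Math. J. 46 (1999), 409--415.

\bibitem{FS} E. Fujikawa and T. Sugawa, Geometric function theory and Smale's mean value conjecture, Proc. Japan Acad. Ser. A 82 (2006), 97--100.

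\bibitem{Goel} D. Goel, Smale's mean value constant (1981) equals 4, arXiv:2611.17373 (2026).

\bibitem{Gol} G. M. Goluzin, \emph{Geometric Theory of Functions of a Complex Variable}, Amer. Math. Soc., Providence, 1969.

\bibitem{JN} A. Jatar and T. W. Ng, Smale's mean value conjecture and its dual conjecture for complex polynomials, arXiv:2608.27047 (2026).

\bibitem{JN2} A. Jatar and T. W. Ng, Smale's mean value constant and admissible univalent Blaschke pairs, arXiv:2610.21472 (2026).

\bibitem{LS} L. Liu and W. Su, Variation of extremal length functions on Teichm\"uller space, Int. Math. Res. Not. IMRN (2017), no. 21, 6411--6443.

\bibitem{MS} P. Marinov and Bl. Sendov, Verification of the Smale's mean value conjecture for $n\le10$, C. R. Acad. Bulgare Sci. 60 (2007), 1151--1156.

\bibitem{Miy} H. Miyachi, Extremal length functions are log-plurisubharmonic, in \emph{In the Tradition of Ahlfors--Bers, VII}, Contemp. Math. 696, Amer. Math. Soc., 2017, 225--250.

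\bibitem{Sch} G. Schmeisser, The conjectures of Sendov and Smale, in \emph{Approximation Theory: A Volume Dedicated to Blagovest Sendov}, DARBA, Sofia, 2002, 353--369.

\bibitem{Smale} S. Smale, The fundamental theorem of algebra and complexity theory, Bull. Amer. Math. Soc. (N.S.) 4 (1981), 1--36.

\bibitem{Tischler} D. Tischler, Critical points and values of complex polynomials, J. Complexity 5 (1989), 438--456.

\end{thebibliography}

\end{document}
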